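# On the area of minimal Heegaard surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketover, Liokumovich and Song showed that a strongly irreducible Heegaard surface $H$ of a closed oriented Riemannian 3-manifold other than $S^3$ has a minimal representative. We prove that there is a representative of least area, that it has index at most one, and that its area is at most the width of $H$. For every such $H$ the bound is attained in some metric, and no bound of this kind holds for any weakly reducible splitting. As an application, a spherical space form other than $S^3$ and $\mathbb{RP}^3$ with scalar curvature at least $6$ contains a minimal Heegaard surface of area at most $2\pi^2/\sqrt3<4\pi$. This answers a question of the same authors.

## 1. Introduction

Let $(M,g)$ be a closed connected oriented Riemannian 3-manifold, not diffeomorphic to $S^3$, and let $H$ be a Heegaard surface of genus $\gamma$. We ask whether $H$ can be made minimal, and how much area this requires. All surfaces are smooth, closed and embedded, and $|S|$ denotes area.

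A *sweepout* by $H$ is an isotopy $\{\Omega_t\}_{0<t<1}$ of handlebodies with $\partial\Omega_t$ isotopic to $H$, such that $|\partial\Omega_t|\to0$ at both ends and $\operatorname{Vol}\Omega_t$ runs from $0$ to $\operatorname{Vol}M$. The *width* of $H$ is
$$W(H,g)=\inf_{\{\Omega_t\}}\ \sup_t|\partial\Omega_t|.$$
Simon–Smith theory [CD, K] produces a minimal surface of this area. It may be disconnected, have multiplicity, and have lost all the genus of $H$.

Recall that $H$ is *strongly irreducible* if any two essential disks on opposite sides of $H$ intersect, and *weakly reducible* otherwise [CG].

**Definition 1.1.** A *minimal representative* of $H$ is one of the following:

i) a minimal surface $\Sigma$ isotopic to $H$;

ii) a connected one-sided minimal surface $K$ such that $H$ is isotopic to the boundary of a tubular neighborhood of $K$ with a vertical handle attached.

Its *mass* is $|\Sigma|$, respectively $2|K|$. It has *low index* if $\Sigma$ has Morse index at most one, respectively if the double cover of $K$ is stable.

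The following was conjectured by Pitts and Rubinstein.

**Theorem 1.2** (Ketover–Liokumovich–Song [KLS]). *If $H$ is strongly irreducible, it has a minimal representative of low index.*

The surface in [KLS] comes from min-max in a subdomain bounded by stable minimal surfaces, and its area is not compared with $W(H,g)$. Our main result makes this comparison and identifies a preferred representative.

**Theorem 1.3.** *Let $H$ be strongly irreducible and let $g$ be any metric. Then $H$ has a minimal representative of least mass. Every such representative has low index and mass at most $W(H,g)$.*

*If $g$ is bumpy, there is also a representative of mass at most $W(H,g)$ which is either two-sided of index exactly one, or one-sided with stable double cover.*

Neither the constant nor the hypothesis can be improved, for any splitting.

**Theorem 1.4.**

*(a) If $H$ is strongly irreducible, there is a metric $g$ in which the least mass equals $W(H,g)$.*

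*(b) If $H$ is weakly reducible, then for every $C$ there is a metric $g$ in which $H$ has no minimal representative, of any index, with mass at most $C\,W(H,g)$.*

The area bound therefore characterizes strong irreducibility.

Question 8.5 of [KLS] asks whether a spherical space form other than $S^3$ and $\mathbb{RP}^3$, with scalar curvature $R\ge6$, contains a strongly irreducible minimal Heegaard surface of area less than $4\pi$. Splittings of least genus in these manifolds are strongly irreducible [CG], so the next theorem gives a positive answer.

**Theorem 1.5.** *Let $M$ be a spherical space form other than $S^3$ and $\mathbb{RP}^3$, with a metric satisfying $R\ge6$. Every strongly irreducible Heegaard surface is isotopic to a minimal surface $\Sigma$ of index one with*
$$|\Sigma|\le \frac{2\pi^2}{\sqrt3}<4\pi\quad\text{if }\gamma=1,\qquad\qquad |\Sigma|\le2\pi\quad\text{if }\gamma\ge2.$$

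We do not claim that these two constants are sharp. We also do not estimate the additional surface of genus $\gamma-1$ that [KLS] obtains for bumpy metrics in case ii).

Let us describe the closest earlier work. Marques and Neves [MN1] realized the width by a minimal Heegaard surface under assumptions that exclude stable and one-sided surfaces, and bounded its area by Ricci flow. Together with the catenoid estimate of Ketover, Marques and Neves [KMN], this answered the question above when $\operatorname{Ric}>0$. Without control of the topology, minimal hypersurfaces of least area were studied by Mazet and Rosenberg [MR] and by Song [So]. Index one hypersurfaces with area at most the Almgren–Pitts width appear in [MN4].

We now sketch the proof of Theorem 1.3. We replace sweepouts by paths that run from a compression of $H$ on one side to a compression on the other. Along such a path, sphere components may be discarded at no cost. This defines a smaller width $w\le W$. Suppose the critical surface at level $w$ has the wrong topology. Then every nearby surface can be compressed, to a predictable side, with arbitrarily small increase of area. We show that a path cannot change sides there, which is a contradiction. Because spheres are discarded, neither the interpolation theorem of [KLS] nor Theorem 1.2 is needed. In positive scalar curvature, $w$ is moreover unaffected by the surgeries of Ricci flow.

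Labelling surfaces by the side on which they compress goes back to Rubinstein and Scharlemann [RS]. Min-max relative to surfaces of lower genus is also used by Chu, Li and Wang [CLW].

The paper is organized as follows. Section 2 contains the topology and Section 3 the min-max theory. Section 4 constructs the deformations we need. Section 5 proves Theorem 1.3, and Section 6 proves Theorems 1.5 and 1.4. Until Section 6.2, $H$ is strongly irreducible.

## 2. Surgeries on strongly irreducible splittings

By Haken's lemma $M$ is irreducible. Since $M\ne S^3$, each sphere $P\subset M$ bounds exactly one ball $B_P$. The balls of disjoint spheres are disjoint or nested.

### 2.1. Fragments

**Definition 2.1.** Let $H_0$ be either handlebody bounded by a surface isotopic to $H$. A *fragment* is a possibly empty union $U\subset\operatorname{int}H_0$ of disjoint handlebodies of positive genus, such that $H_0\setminus\operatorname{int}U$ is a nontrivial compression body with positive boundary $\partial H_0$. A *small set* is a disjoint union of a fragment and finitely many closed balls.

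Thus a fragment is what remains of $H_0$ after at least one essential compression. Removing components of a fragment gives a fragment. So does cutting it along a disk and removing any balls. Indeed, these operations attach 2- and 3-handles to the compression body.

**Lemma 2.2.** *Let $U$ be a fragment and $X=M\setminus\operatorname{int}U$.*

*(a) $X$ is connected and irreducible, has incompressible boundary, and contains a surface isotopic to $H$. In particular $X$ is not a handlebody.*

*(b) Neither $H$ nor a component of $\partial U$ lies in a ball.*

*(c) No small set contains a surface isotopic to $H$.*

*Proof.* The surface $\partial H_0$ is a strongly irreducible Heegaard surface of $X$, and both compression bodies are nontrivial. So (a) follows from Haken's lemma and its version for disks [CG].

For (b), note that each of these surfaces has two irreducible complementary regions, because a component of $U$ is a fragment. If the surface lay inside a ball, the boundary sphere would bound a second ball missing the surface. Then $M=S^3$.

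For (c), by (b) we may suppose that a copy $H'$ of $H$ lies in the interior of a fragment $U$. Choose $U$ to minimize $\sum(2\operatorname{genus}-1)$, summed over its components. Handlebodies contain no closed incompressible surfaces, so $\partial U$ has a compressing disk disjoint from $H'$. By (a) this disk lies in $U$. Cutting along it gives a simpler fragment, which still contains $H'$ by (b). This is a contradiction. ∎

### 2.2. Admissible regions

A *region* is a compact domain $\Omega\subset M$ with smooth boundary, possibly disconnected. We allow $\emptyset$ and $M$. To *delete* a sphere component $P$ of $\partial\Omega$ is to pass to the region with boundary $\partial\Omega\setminus P$ that agrees with $\Omega$ outside $B_P$. Up to a null set this is $\Omega\triangle B_P$. Let $\Omega^\circ$ be the result of deleting all spheres.

We call $\Omega$ *admissible* if it has one of the following types:

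- *type $0$*: $\Omega^\circ$ is a fragment;
- *type $H$*: $\partial\Omega^\circ$ is isotopic to $H$;
- *type $1$*: $M\setminus\operatorname{int}\Omega^\circ$ is a fragment.

The types are mutually exclusive by Lemma 2.2(a). They are preserved by isotopies and deletions.

A *surgery* along a disk $D$ with $D\cap\partial\Omega=\partial D$ removes a thin neighborhood of $D$ from $\Omega$ if $D\subset\Omega$, and adds one otherwise.

**Lemma 2.3.** *Surgery preserves admissibility. It also preserves the type, unless $\Omega$ has type $H$ and $\partial D$ is essential in $\partial\Omega^\circ$. In that case the new type is $0$ if $D\subset\Omega^\circ$, and $1$ otherwise.*

*Proof.* If $\partial D$ lies on a sphere, then that sphere and $D$ lie in a ball, and $\Omega^\circ$ is unchanged. Otherwise $D$ is also a surgery disk for $\Omega^\circ$, and we may assume $\Omega=\Omega^\circ$.

If $\partial D$ bounds a disk $E\subset\partial\Omega$, the ball bounded by $D\cup E$ misses the rest of $\partial\Omega$, by Lemma 2.2(b). So $\Omega^\circ$ changes by an isotopy.

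Suppose $\partial D$ is essential. In type $H$, the side containing $D$ becomes a fragment after balls are removed. In types $0$ and $1$, the disk lies in the fragment by Lemma 2.2(a), and we obtain a fragment on the same side. ∎

Let $V=\sum m_i\Gamma_i$, where the $\Gamma_i$ are disjoint connected surfaces and the $m_i$ are positive integers, even when $\Gamma_i$ is one-sided. The *parallel surface* of $V$ consists of $m_i$ parallel copies of each two-sided $\Gamma_i$, and the boundaries of $m_i/2$ nested tubular neighborhoods of each one-sided $\Gamma_i$. We say that $V$ *arises from $H$* if its parallel surface is a union of boundary components of an admissible region.

**Proposition 2.4.** *If $V$ arises from $H$, one of the following holds.*

1. *Some $\Gamma_i$ is isotopic to $H$, $m_i=1$, and the other components are spheres.*
2. *Some $\Gamma_i$ is one-sided, and $H$ is isotopic to the boundary of its tubular neighborhood with a vertical handle attached.*
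3. *The support of $V$ lies in the interior of a small set.*

*Proof.* If some component is one-sided, then (2) holds by [KLS, Proposition 2.8]. Suppose all are two-sided and (1) fails. Then the components of positive genus bound a fragment $U$. The spheres outside $U$ bound balls disjoint from $U$, by Lemma 2.2(b). A slight thickening of $U$ and of the outermost of these balls gives (3). ∎

## 3. Min-max theory with discarded spheres

### 3.1. Definitions

We say that $\Omega_j\to\Omega$ if $\operatorname{Vol}(\Omega_j\triangle\Omega)\to0$ and $\partial\Omega_j\to\partial\Omega$ as varifolds. We write $\mathbf F$ for the varifold metric.

A *chain* is a finite sequence of continuous paths of admissible regions, in which the end of each path and the beginning of the next differ by the deletion of one sphere, in either direction. These transitions are the *jumps* of the chain. The *height* of a chain is its largest boundary area. A chain is *essential* if it joins a region of type $0$ to a region of type $1$. Set
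$$w=w(g)=\inf\{\text{heights of essential chains}\}.$$

A sweepout extends to a path from $\emptyset$ to $M$, so
$$w(g)\le W(H,g).\tag{3.1}$$
The class of chains does not depend on the metric. Hence $w(g')\le c\,w(g)$ whenever $g'\le cg$, and $w$ is continuous in $g$.

For every $\delta>0$, a surgery along $D$ is realized by a path of height less than $|\partial\Omega|+2|D|+\delta$. To see this, isotope a thin annulus around $\partial D$ to two copies of $D$ joined by a tube, and let the radius of the tube tend to zero.

A surface $T$ is *$\varepsilon$-almost minimizing* in an open set $O$ if no isotopy $\psi$ supported in $O$ satisfies both $|\psi_sT|\le|T|+\varepsilon/8$ for all $s$ and $|\psi_1T|\le|T|-\varepsilon$. We use two results of Simon–Smith theory.

**Theorem 3.1.**

*(a)* ([MSY], [CD, Lemma 7.4]) *Given $T$, $O$ and $\delta>0$, minimize $|\psi_1T|$ among isotopies supported in $O$ with $|\psi_sT|\le|T|+\delta$ for all $s$. Inside $O$, any varifold limit of a minimizing sequence is a smooth stable minimal surface with integer multiplicities.*

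*(b)* ([CD], [K, Theorem 1.2 and Remark 1.3]) *Let $T_j$ be orientable surfaces of bounded genus converging to a stationary varifold $V$, and let $\varepsilon_j\to0$. Suppose each $x$ has a radius $r(x)>0$ such that, in every annulus about $x$ of outer radius less than $r(x)$, $T_j$ is $\varepsilon_j$-almost minimizing for large $j$. Then $V=\sum m_i\Gamma_i$ with $\Gamma_i$ disjoint minimal surfaces. Along a subsequence, $T_j$ can be turned into the parallel surface of $V$ by isotopies and surgeries in a thin neighborhood of $\bigcup\Gamma_i$, and by discarding components.*

Call $V=\sum m_i\Gamma_i$ *critical* if the $\Gamma_i$ are minimal and $V$ arises from $H$. By Lemma 2.3, the limit in (b) is critical when the $T_j$ bound admissible regions. Let $\mathcal C$ be the set of critical varifolds of mass $w$, and let
$$\mathcal L=\{\Omega\text{ admissible}:\ |\partial\Omega|<w\}.$$

### 3.2. The min-max theorem

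We adapt the arguments of Almgren and Pitts, in the form given in [CD], to chains with jumps.

**Theorem 3.2.** *Suppose $w>0$. For every $\rho>0$ there is an essential chain on which every region lies in $\mathcal L$ or satisfies $\mathbf F(\partial\Omega,\mathcal C)<\rho$. In particular $\mathcal C\neq\emptyset$.*

*Proof.* Write $T=\partial\Omega$ and $T'=\partial\Omega'$.

**Step 1: tightening.** By [CD, Section 4] there is a continuous map $V\mapsto\Psi_V\in\operatorname{Diff}_0(M)$, defined for varifolds of mass at most $2w$, such that $\Psi_V=\mathrm{id}$ if $V$ is stationary and $\Psi_V$ strictly decreases the mass of $V$ otherwise.

Take essential chains with heights tending to $w$, and replace each $\Omega$ by $\Psi_T\Omega$. At a jump with $T=T'\sqcup P$, insert the path $\Psi_{T'+sP}\,\Omega'$, $0\le s\le1$. Every new boundary is dominated, as a varifold, by $(\Psi_V)_\#V$ for some $V$ of mass at most $w+o(1)$. If the areas of a sequence of such boundaries tend to $w$, any limit of the corresponding $V$ is stationary of mass $w$. The boundaries then have the same limit.

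**Step 2: choice of a chain.** By monotonicity, there is $r>0$ such that stationary varifolds of mass $w$ have mass at most $\rho/200$ in closed balls of radius $r$. A *pair* consists of two open sets of diameter at most $r$ whose distance exceeds the smaller of their diameters. Given two pairs, some member of one is disjoint from some member of the other. Indeed, the set of least diameter cannot meet both members of the other pair.

Call $\Omega$ *$\varepsilon$-flexible* if each member of some pair supports an isotopy $\psi$ with
$$|\psi_sT|<|T|+\varepsilon/4\ \text{ for all }s,\qquad|\psi_1T|<|T|-3\varepsilon/4.\tag{3.2}$$

We claim that there are $\varepsilon<\rho/100$ and an essential chain of height less than $w+\varepsilon/4$ on which every region with $|T|\ge w-\varepsilon$ satisfies:

(i) $T$ has area less than $\rho/100$ in each set of diameter at most $r$;

(ii) $\Omega$ is $\varepsilon$-flexible, or $\mathbf F(T,\mathcal C)<\rho/4$.

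For $\varepsilon=1/j$, take a chain far enough along the sequence of Step 1. Then (i) holds for large $j$. Suppose (ii) fails infinitely often. We obtain surfaces $T_j$ that are $1/j$-almost minimizing in at least one member of every pair, and that subconverge to a stationary $V\notin\mathcal C$ of mass $w$.

Pass to a subsequence such that, in each ball of a countable basis, $T_j$ is $1/j$-almost minimizing either for all large $j$ or for no large $j$. If $x$ lies in a ball of the first kind, the hypothesis of Theorem 3.1(b) holds at $x$. Otherwise, each annulus about $x$ of outer radius less than $r/2$ forms a pair with a tiny ball of the second kind, and the hypothesis holds again. So $V\in\mathcal C$, a contradiction. This proves the claim.

**Step 3: deformation.** Let $\mathcal Y$ be the set of admissible regions allowed in the statement. Call two of them equivalent if a chain in $\mathcal Y$ joins them.

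Call a region on the chain of Step 2 *safe* if $|T|<w-\varepsilon$ or $\mathbf F(T,\mathcal C)<\rho/2$. Every region on that chain is safe or flexible. Assign to it the equivalence class
$$c(\Omega)=[\Omega]\ \text{ if it is safe},\qquad c(\Omega)=[\psi_1\Omega]\ \text{ if it is flexible},$$
where $\psi$ is one of the isotopies in the definition of flexibility. We show that $c$ is well defined and unchanged at jumps. Let $\Omega'$ either equal $\Omega$ or be obtained from it by deleting $P$ at a jump. In the first case put $P=\emptyset$.

*Suppose both are flexible.* Let $\psi$ and $\varphi$ satisfy (3.2) for $T$ and $T'$ respectively, with disjoint supports. Since $|\psi_sT'|\le|\psi_sT|$, we have
$$|\varphi_s\psi_1T'|<|T|-\varepsilon/2<w,\qquad|\varphi_1\psi_sT'|<|T|-\varepsilon/2<w.$$
Thus $[\psi_1\Omega]=[\psi_1\Omega']=[\varphi_1\psi_1\Omega']=[\varphi_1\Omega']$. By the disjointness property of pairs, all choices give the same class.

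*Suppose $\Omega$ is flexible and $\Omega'$ is safe.* Choose $\psi$ supported in a member $O$ of the pair that contains at most half the area of $P$. It suffices to show that $\psi_s\Omega'\in\mathcal Y$ for all $s$. If $|T'|<w-\varepsilon$, then
$$|\psi_sT'|<|T|+\frac\varepsilon4-\frac{|P|}2=\frac{|T|+|T'|}{2}+\frac\varepsilon4<w.$$
Otherwise (i) applies to $T$. Then $T'$ and $\psi_sT'$ agree outside $O$ and have area less than $\rho/50$ in $O$. Hence $\mathbf F(\psi_sT',\mathcal C)<\rho$.

*Suppose $\Omega$ is not flexible.* By (ii), $|T|<w-\varepsilon$ or $\mathbf F(T,\mathcal C)<\rho/4$. Also $|T'|<w-\varepsilon$ or $|P|<2\varepsilon$. So both regions are safe, and $[\Omega]=[\Omega']$.

Finally, being safe and satisfying (3.2) for a fixed $\psi$ are open conditions. So $c$ is locally constant along paths, and therefore constant on the chain. Since isotopies preserve type, its value contains regions of types $0$ and $1$. ∎

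## 4. Deformations with area control

### 4.1. Removing the thin part

The deformation in (b) below follows the idea of [KLS, Lemmas 4.5 and 4.6].

**Lemma 4.1.** *Let $Y$ be a region such that every component $X_i$ of $X=M\setminus\operatorname{int}Y$ contains a surface isotopic to $H$. Let $O\supset X$ be open. For all sufficiently small $\varepsilon>0$, the following holds for each $\Omega$ in*
$$\mathcal U=\{\Omega\text{ admissible}:\ |\partial\Omega\cap\overline O|<\varepsilon\}.$$

*(a) $\Omega$ fills less than $1/4$ or more than $3/4$ of the volume of $X_i$. Write $\sigma_i(\Omega)=0$ or $1$ accordingly.*

*(b) For each $\delta>0$, isotopies and surgeries supported in $O$, followed by deletions, give a chain of height less than $|\partial\Omega|+\delta$ from $\Omega$ to a region $\Omega^*$ without boundary spheres. Moreover $\partial\Omega^*\subset\operatorname{int}Y$, and $X_i\subset\Omega^*$ exactly when $\sigma_i(\Omega)=1$.*

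*(c) Deleting a sphere does not change $\sigma_i$.*

*(d) If $Y$ is small, so that $X$ is connected, then $\Omega^*$ has type $\sigma(\Omega)$. In particular, if $\Omega$ has type $0$ or $1$, that type is $\sigma(\Omega)$.*

*Proof.* The relative isoperimetric inequality gives (a), even with $2\varepsilon$ in place of $\varepsilon$.

For (b), assume $\delta<\varepsilon$, so that the deformations in $O$ below preserve $\sigma_i$. Fix a triangulation of $X$ and a compact neighborhood $X'\subset O$ of $X$. Apply Theorem 3.1(a) in $O$ with $\delta/2$. The limit has area at most $\varepsilon$ in $O$, so by monotonicity it misses $X'$ if $\varepsilon$ is small. We thus reach a surface $T$ for which $\eta=|T\cap X'|$ is as small as we wish.

Take a fixed family $f_v$ of diffeomorphisms near the identity, supported in $X'$ and parametrized by a Euclidean ball, such that $v\mapsto f_v^{-1}(x)$ is a submersion for each $x\in X$. By the coarea formula, the number of points of $f_vT$ on the 1-skeleton and the length of its intersection with the 2-skeleton both have average $O(\eta)$. So some $f_vT$ misses the 1-skeleton and meets the faces transversally in closed curves of total length $O(\eta)$.

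These curves bound disks in the faces, of total area $O(\eta^2)$. Perform surgery along them, innermost first. For small $\eta$, the isotopy to $f_vT$ and the surgeries together cost less than $\delta/2$. The boundary now misses the 2-skeleton. By the isoperimetric inequality in each tetrahedron, the 2-skeleton of $X_i$ lies in the region exactly when $\sigma_i=1$.

Now delete all spheres. No ball $B_P$ contains the 2-skeleton of $X_i$. Indeed, if $P$ lies in a tetrahedron then so does $B_P$, and otherwise $B_P$ would contain $X_i$, contrary to Lemma 2.2(b). By the same lemma, no remaining component lies in a tetrahedron. This proves (b).

For (c), apply (b) to the region $B_P$. The result is $\emptyset$, so $B_P$ fills less than a quarter of $X_i$. Now use (a).

For (d), Lemma 2.2(c) shows that $\Omega^*$ is not of type $H$. So one side of $\partial\Omega^*$ is a fragment. The other side contains a copy of $H$, so it is not contained in $Y$, and hence it contains $X$. The type is therefore $\sigma(\Omega)$. The last assertion follows from Lemma 2.3. ∎

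Define a label on $\mathcal L$ as follows. Set $\lambda(\Omega)=0$ if a chain in $\mathcal L$ joins $\Omega$ to a region of type $0$, and $\lambda(\Omega)=1$ otherwise. The label is constant along chains in $\mathcal L$. By the definition of $w$, it equals $1$ on regions of type $1$.

**Corollary 4.2.** *If $Y$ is small, no essential chain lies in $\mathcal L\cup\mathcal U$. Consequently $w>0$.*

*Proof.* By Lemma 4.1(b) and (d), $\lambda=\sigma$ on $\mathcal L\cap\mathcal U$. Extend $\lambda$ to $\mathcal U$ by $\sigma$. Both $\mathcal L$ and $\mathcal U$ are open and are preserved by deletions. So, using (c), the extension is constant along chains in their union. It equals $0$ on type $0$ and $1$ on type $1$, which proves the first assertion. Taking $Y=\emptyset$ gives $w\ge\varepsilon$. ∎

### 4.2. Descent from an unstable representative

**Lemma 4.3.** *Let $N$ be a region with strictly mean convex boundary, let $\Omega$ be admissible with $\partial\Omega\subset\operatorname{int}N$, and let $\delta>0$. There are isotopies supported in $\operatorname{int}N$, of height at most $|\partial\Omega|+\delta$, taking $\Omega$ to regions $\Omega_j$ whose boundaries converge to a stable critical varifold $V'$. This varifold may be zero. It is supported in $\operatorname{int}N$ and has mass at most $|\partial\Omega|$.*

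*Proof.* Let $s$ be the distance from $\partial N$. For small $s_1$, set $Z=e^{-1/(s_1-s)}\nabla s$ where $s<s_1$, and $Z=0$ elsewhere in $N$. Strict mean convexity gives, for each 2-plane $\Pi$,
$$\operatorname{div}_\Pi Z\le e^{-1/(s_1-s)}\Big(-c+\big(C-(s_1-s)^{-2}\big)|\nabla^\Pi s|^2\Big)\le0 .$$
So the flow of $Z$ moves any surface in $\operatorname{int}N$ into $\{s\ge s_1/2\}$ without increasing area.

A minimizing sequence for Theorem 3.1(a) with $O=\operatorname{int}N$ can therefore be chosen in this compact set. It is almost minimizing in $\operatorname{int}N$, and its limit is stationary and stable. Apply Theorem 3.1(b). ∎

**Proposition 4.4.** *Let $\Sigma$ be an unstable minimal surface isotopic to $H$. Suppose no stable minimal surface isotopic to $H$ has smaller area. Then there is an essential chain consisting of two chains of height less than $|\Sigma|$, joined by a smooth isotopy $\{\Sigma_s\}_{|s|\le s_0}$ with $\Sigma_0=\Sigma$ and $|\Sigma_s|<|\Sigma|$ for $s\ne0$.*

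*In particular $w\le|\Sigma|$. The inequality is strict if $\Sigma$ has index at least two.*

*Proof.* Let $\Sigma_s$ be the normal graph of $s\phi$, where $\phi>0$ is the first eigenfunction of the Jacobi operator. For small $s\neq0$ it has smaller area than $\Sigma$, and it bounds a strictly mean convex handlebody $N_s$ disjoint from $\Sigma$.

Apply Lemma 4.3 with $N=N_{s_0/2}$, $\Omega=N_{s_0}$ and small $\delta$. Case (1) of Proposition 2.4 is excluded by hypothesis. Case (2) is excluded because a handlebody contains no closed one-sided surface. So $V'$ is supported inside a small set $Y$.

Choose $O$ in Lemma 4.1 with $\overline O\cap\operatorname{spt}V'=\emptyset$. Then $|\partial\Omega_j\cap\overline O|\to0$. By Lemma 2.2(c), $\Sigma\not\subset Y$. So $M\setminus(Y\cup N)$ is a nonempty open subset of $X$ that misses every $\Omega_j$. The isoperimetric inequality now gives $\sigma(\Omega_j)=0$ for large $j$. By Lemma 4.1, a chain of height less than $|\Sigma|$ joins $N_{s_0}$ to a region of type $0$.

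The same holds for $N_{-s_0}$. Passing to complements in this second chain gives the required essential chain. If the index is at least two, replace the segment $\{s\phi\}$ by a semicircle in the span of the first two eigenfunctions. ∎

The next statement is a form of the catenoid estimate of [KMN].

**Proposition 4.5.** *If $K$ is a one-sided representative with unstable double cover, then $w<2|K|$.*

*Proof.* Let $Q(u)=\int_K|\nabla u|^2-(\operatorname{Ric}(\nu,\nu)+|A|^2)u^2$. The first eigenfunction of the double cover descends to a positive function on $K$ with $Q<0$. A logarithmic cutoff gives a smooth $u\ge0$ that vanishes on a disk $B_\rho\subset K$ and has $Q(u)<0$.

For small $h$, the boundary of the interval bundle $\{\exp_x(z\nu):|z|\le hu(x)+h^3\}$ has area $2|K|+h^2Q(u)+O(h^3)$. For $h^2\le r\le\rho$, let $\Omega_r$ be the part of this bundle over $K\setminus B_r$, with corners rounded. It has type $H$. The wall over $\partial B_r$ has area $O(h^3)$, so
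$$|\partial\Omega_r|\le2|K|-2|B_r|+h^2Q(u)+O(h^3).$$

At $r=h^2$, the disk $B_r$ is an essential disk outside $\Omega_r$, of area $O(h^4)$. At $r=\rho$, the fibers over a nonseparating arc of $K\setminus B_\rho$ form an essential disk inside $\Omega_r$, of area $O(h)$. Surgery along these two disks completes $\{\Omega_r\}$ to an essential chain. For small $h$ its height is less than $2|K|$. ∎

## 5. Main existence theorem

### 5.1. Generic metrics

A generic metric is bumpy, and the areas of its connected minimal surfaces are linearly independent over $\mathbb Z$ [MN3, MMN].

**Proposition 5.1.** *For such a metric there is a representative of mass at most $w$ which is two-sided of index one, or one-sided with stable double cover.*

*Proof.* By Corollary 4.2, Theorem 3.2 and linear independence, $\mathcal C$ consists of a single varifold $V$. Theorem 3.2 then says:

$(*)$ If $\mathcal U$ contains all admissible regions with boundary sufficiently near $V$, some essential chain lies in $\mathcal L\cup\mathcal U$.

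Apply Proposition 2.4 to $V$. Case (3) contradicts $(*)$ by Corollary 4.2. In case (2) we have a one-sided representative $K$ with $2|K|\le w$, and its double cover is stable by Proposition 4.5.

In case (1), let $\Sigma$ be the component isotopic to $H$. If its index is not one, we contradict $(*)$ by extending the label $\lambda$.

**Case where $\Sigma$ has index at least two.** We use deformations as in [MN2]. There are diffeomorphisms $F_v$, parametrized by the closed unit disk, with $F_0=\mathrm{id}$, such that the mass of $(F_v)_\#V$ has negative definite Hessian in $v$ and is maximal at $0$. We may assume that no $F_v$ shrinks areas by more than a factor $2$.

Choose $\kappa>0$ so that, whenever $\mathbf F(T,V)<3\kappa$, the function $v\mapsto|F_vT|$ is concave and is less than $w$ on the unit circle. Choose $\rho<\kappa$ so that $\mathbf F(T,V)<\rho$ implies $|F_vT|<w+\kappa$ for all $v$. On $\mathcal U=\{\mathbf F(\partial\Omega,V)<\rho\}$ define
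$$\lambda(\Omega)=\lambda(F_v\Omega),\qquad|v|=1.\tag{5.1}$$
This is independent of $v$ and is constant along paths in $\mathcal U$.

Equation (5.1) already holds for $\Omega\in\mathcal L$ with $\mathbf F(\partial\Omega,V)<3\kappa$, because a concave function on the disk is nonincreasing along some radius. In particular the two definitions of $\lambda$ agree on $\mathcal L\cap\mathcal U$.

Suppose that deleting $P$ takes $\Omega\in\mathcal U$ to $\Omega'\in\mathcal L\cup\mathcal U$. If $\mathbf F(\partial\Omega',V)<3\kappa$, then (5.1) holds for $\Omega'$. Otherwise $|P|>2\kappa$, so $F_v\Omega'\in\mathcal L$ for all $v$, and (5.1) holds again. Hence $\lambda(\Omega')=\lambda(\Omega)$.

So $\lambda$ is constant along chains in $\mathcal L\cup\mathcal U$, and it distinguishes types $0$ and $1$. This contradicts $(*)$.

**Case where $\Sigma$ is stable.** Then $\Sigma$ is strictly stable. It has a thin neighborhood $N\cong\Sigma\times[-1,1]$ whose leaves other than $\Sigma$ have nonzero mean curvature vector pointing toward $\Sigma$ [KLS, Section 4.3].

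Let $Y$ be the union of $\Sigma\times[-\frac12,\frac12]$ and disjoint balls, outside $N$, that enclose the spheres of $V$. Its complement has two components $X_1,X_2$. Apply Lemma 4.1 with $\overline O\cap\operatorname{spt}V=\emptyset$ and $\varepsilon<|\Sigma|/4$. Shrink $\mathcal U$ by also requiring $|\partial\Omega\cap N|<\frac32|\Sigma|$. It remains open and preserved by deletions.

For $\Omega\in\mathcal U$ and $\delta<\varepsilon$, the surface $\partial\Omega^*$ lies in $\operatorname{int}N$ and has area less than $2|\Sigma|$. Apply Lemma 4.3 to it. By the maximum principle, $V'$ is $0$ or $\Sigma$.

If $V'=0$, Lemma 4.1 with $Y=\emptyset$ continues the chain to a region of type $0$ or $1$. The regions $\Omega_j$ agree with $\Omega^*$ outside $N$, so this type equals both $\sigma_1(\Omega)$ and $\sigma_2(\Omega)$.

If $V'=\Sigma$, Theorem 3.1(b) shows that $\Omega$ has type $H$ and that surgeries in $N$ turn $\partial\Omega_j$ into $\Sigma$ together with spheres. So $\partial\Omega^*$ separates the two ends of $N$, and $\sigma_1\ne\sigma_2$. Let $G$ be the handlebody bounded by $\Sigma$ that agrees with $\Omega^*$ outside $N$. Let $\nu$ be the unit normal of the leaves. For any region $E$ that agrees with $G$ outside $N$, the divergence theorem gives
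$$|\partial E|\ge|\Sigma|+\int_{E\triangle G}|\operatorname{div}\nu|.\tag{5.2}$$
Apply Lemma 4.3 repeatedly with $\delta_k\to0$, stopping each time when the area is below $|\Sigma|+\delta_k$. We obtain a path on $[0,1)$ with areas tending to $|\Sigma|$. By (5.2) its regions converge to $G$ in volume. Since the areas converge too, the boundaries converge as varifolds. So the path extends continuously to $G$.

In both cases the height of the resulting chain exceeds $|\partial\Omega|$ by as little as we wish. On $\mathcal U$, set $\lambda=\sigma_1$ if $\sigma_1=\sigma_2$. If $\sigma_1\ne\sigma_2$ and $|\Sigma|<w$, set $\lambda=\lambda(G)$. If $\sigma_1\ne\sigma_2$ and $|\Sigma|=w$, set $\lambda=0$; no such region lies in $\mathcal L$.

This extension agrees with $\lambda$ on $\mathcal L\cap\mathcal U$, depends only on $(\sigma_1,\sigma_2)$, and equals the type on regions of type $0$ or $1$. As in Corollary 4.2, it contradicts $(*)$. ∎

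### 5.2. Arbitrary metrics

**Lemma 5.2.** *Let $g_k\to g$ smoothly, and suppose $H$ has representatives of low index in $g_k$ with bounded masses $a_k$. Then a subsequence converges, possibly with multiplicity, to a representative of low index in $g$ with mass at most $\liminf a_k$. If the limit is two-sided, the convergence is smooth with multiplicity one.*

*Proof.* One-sided representatives converge smoothly, as covers of a connected limit, by the curvature estimates of [Sc]. A connected embedded cover in a tubular neighborhood is two-sided unless it has degree one. So the degree is one, and the isotopy class and the stability of the double cover pass to the limit.

By [Sh], two-sided representatives $\Sigma_k$ converge to a multiple $m\Gamma$ of a connected minimal surface. The convergence holds in the Hausdorff sense, and smoothly away from at most one point. If $m=1$ it is smooth everywhere, and we are done.

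If $m\ge2$, then $\Gamma$, or its double cover if it is one-sided, is stable [Sh]. Perform surgery along the circles of $\Sigma_k$ on a small sphere about the exceptional point. This shows that $m\Gamma$ arises from $H$. Case (1) of Proposition 2.4 requires $m=1$, and case (3) would put $\Sigma_k$ in a small set. So case (2) holds. ∎

*Proof of Theorem 1.3.* Approximate $g$ by generic metrics. Proposition 5.1, Lemma 5.2 and the continuity of $w$ give a representative of low index and mass at most $w(g)$. If it is two-sided, it is a smooth limit of surfaces of index one, so it has index one when $g$ is bumpy. With (3.1), this proves the last assertion.

Let $a$ be the infimum of the mass over representatives of low index. It is attained by Lemma 5.2, and
$$a\le w\le W(H,g).$$

It remains to check that every other representative has mass greater than $a$. A one-sided representative with unstable double cover has mass greater than $w$, by Proposition 4.5. By Proposition 4.4, a two-sided representative of index at least two has area greater than $w$, or greater than that of a stable representative. ∎

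**Corollary 5.3.** *If $R>0$ and $M\neq\mathbb{RP}^3$, every representative of least mass is two-sided, has index one, and has area exactly $w$.*

*Proof.* When $R>0$, closed stable two-sided immersed minimal surfaces are spheres. Also $M$ contains no projective plane, since it is irreducible and is not $\mathbb{RP}^3$. So no two-sided representative is stable, and no one-sided representative has stable double cover. Proposition 4.4 then gives $w\le a$. ∎

## 6. Applications

### 6.1. Area bounds in positive scalar curvature

Let $\Lambda(\gamma)$ be the supremum of $\lambda_1\cdot\operatorname{Area}$ over metrics on the orientable surface of genus $\gamma$, where $\lambda_1$ is the first nonzero Laplace eigenvalue. Then $\Lambda(1)=8\pi^2/\sqrt3$ by [N], and $\Lambda(\gamma)\le8\pi\lfloor\frac{\gamma+3}2\rfloor$ by [YY, EI].

The link between $\Lambda$ and Schrödinger operators is known; see [GNS]. We include a proof of the case we need, since our potential may change sign.

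**Lemma 6.1.** *If $-\Delta-q$ has at most one negative eigenvalue on a closed orientable surface of genus $\gamma$, then $\int q\le\Lambda(\gamma)$.*

*Proof.* Assume $\int q>0$. The quadratic form is negative on constants, so $\int qu^2\le\int|\nabla u|^2$ whenever $\int qu=0$.

Let $v$ minimize $\int\frac12|\nabla v|^2-qv$ among functions $v\le0$. This obstacle problem is coercive because $\int q>0$. Its solution is $C^1$, and $q'=q+\Delta v$ is bounded, nonnegative, and zero on $G=\{v<0\}$. Also $\int q'=\int q$.

Given $f\in H^1$, let $\tilde f$ be its harmonic replacement in $G$. Choose $c$ so that $u=\tilde f-c$ satisfies $\int qu=0$. Since $uv\in H_0^1(G)$, we have $\int u^2\Delta v=2\int v|\nabla u|^2\le0$. Therefore
$$\int q'(f-c)^2=\int q'u^2\le\int qu^2\le\int|\nabla u|^2\le\int|\nabla f|^2.$$

Approximate $q'$ in $L^2$ by smooth positive functions and use them as conformal factors. By the Sobolev inequality the resulting metrics have $\lambda_1\ge1-o(1)$, and their areas tend to $\int q$. ∎

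*Proof of Theorem 1.5.* We follow the strategy of [MN1], with $w$ in place of the width.

Run Ricci flow with surgery from $g$ [P, KL]. There are finitely many surgeries, and $R\ge6/(1-4t)$. Since $M$ is prime and is neither $S^3$ nor $\mathbb{RP}^3$, one component remains diffeomorphic to $M$ until it has positive sectional curvature. From then on we use the smooth flow, which shrinks it to a round point [H]. We obtain metrics $g(t)$ on $M$ for $0\le t<T\le1/4$. The function $w(t)=w(g(t))$ tends to $0$ as $t\to T$.

At a surgery time $t_1$ there is a region $M_0$, whose complement is a union of balls, on which $g(t)\to g(t_1)$ smoothly as $t\uparrow t_1$. Each boundary sphere has a collar in $M_0$ which, after rescaling, is close to the cylinder $S^2\times[0,100]$ of scalar curvature $1$.

**The function $w$ is continuous at $t_1$.** On a stable two-sided minimal surface in scalar curvature at least $1/2$, every point is within distance $8$ of the boundary [SY]. A surface of index one is stable in at least one half of each collar, so it misses the middle sphere of that half. If it is isotopic to $H$, it is connected and lies in no ball. It is therefore contained in $M_0$.

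For $t<t_1$ near $t_1$, choose metrics $\tilde g(t)$ that equal $g(t)$ on $M_0$ and converge smoothly to $g(t_1)$ on $M$. Both $g(t)$ and $\tilde g(t)$ have $R>0$. A representative of least mass for either metric lies in $M_0$, so it is a representative for the other. By Corollary 5.3,
$$w(t)=w(\tilde g(t))\to w(t_1).$$

**The rate of decrease.** Fix a time $t$ at which the flow is smooth. Let $\Sigma$ be given by Corollary 5.3, and put $q=\operatorname{Ric}(\nu,\nu)+|A|^2$. The Gauss equation and Lemma 6.1 give
$$-\frac{d}{dt}|\Sigma|_{g(t)}=\int_\Sigma\big(R-\operatorname{Ric}(\nu,\nu)\big)=\int_\Sigma q+8\pi(1-\gamma)\le L:=\Lambda(\gamma)+8\pi(1-\gamma).$$

Measure the chain of Proposition 4.4 in the metric $g(t')$, with $t'\uparrow t$. Its height is attained on surfaces $\Sigma_s$ with $s\to0$. Since $|\Sigma_s|_{g(t)}\le w(t)$, we get
$$w(t')\le w(t)+(L+o(1))(t-t').$$

As $w$ is continuous, $w(t)+Lt$ is nondecreasing. Hence $w(0)\le LT$. Finally $L=8\pi^2/\sqrt3$ if $\gamma=1$, and $L\le8\pi$ if $\gamma\ge2$. The theorem follows from $T\le1/4$ and Corollary 5.3. ∎

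### 6.2. Optimality of the main theorem

*Proof of Theorem 1.4.* Take a Morse function $f$, with a gradient-like vector field, for which $H$ is a level separating the critical points of index $0,1$ from those of index $2,3$. The descending manifolds of the former and the ascending manifolds of the latter form disjoint spines $G_0,G_1$ of the two handlebodies.

In case (a), mark the level $H$.

In case (b), choose $f$ so that two disjoint essential disks on opposite sides are the co-core of the last 1-handle and the core of the first 2-handle. Exchange the corresponding critical values, keeping the vector field. Mark three regular levels, so that the four resulting pieces contain critical points of indices
$$\{0,1\},\qquad\{2\},\qquad\{1\},\qquad\{2,3\}.$$
The marked levels are $H$ compressed along one or both disks. All their components have genus less than $\gamma$.

**The metrics.** Call a piece *ascending* if its critical points have index $0$ or $1$, and *descending* otherwise. Choose a metric that is a product, with $f$ as height function, on a slab around each marked level. Near each critical point take it Euclidean, with $f-\text{const}$ equal to $\pm(x^2+y^2+z^2)$ or $\pm(-x^2+2y^2+2z^2)$. The sign is $+$ in ascending pieces. There the trace of $\nabla^2f$ over every 2-plane is positive near the critical points.

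Multiplying the metric by $e^{2u(f)}$ changes the mean curvature $h$ of the levels, with respect to the upward normal, to $e^{-u}(h+2u'|\nabla f|)$. Take $u'=0$ on thinner slabs. Elsewhere take $u'>0$ in ascending pieces and $u'<0$ in descending ones, with $|u'|$ large outside the original slabs. Off the thinner slabs, the levels then have positive mean curvature in ascending pieces and negative mean curvature in descending ones.

Stretch the thinner slabs to products of length $\ell$, and call the result $g_\ell$. The largest area $A_0$ of a level does not depend on $\ell$. In case (a) it equals $|H|$.

**Minimal surfaces of bounded area.** Fix $A$, and let $S$ be a connected minimal surface in $g_\ell$ with $|S|\le A$. For large $\ell$, monotonicity prevents $S$ from crossing a slab. So $S$ lies in one piece together with the adjacent slabs.

Suppose the piece is ascending, and consider the maximum of $f$ on $S$. It is not attained at a critical point of $f$, since $\Delta_Sf>0$ there. By the strong maximum principle, $S$ is a component of a level. Being minimal, it is a component of a slice of a slab. In a descending piece, use the minimum of $f$ instead.

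**The width is at most $A_0$.** Let $N_0,N_1$ be very thin tubular neighborhoods of $G_0,G_1$. The function $f$ is strictly monotone along the edges and has the forms above at the critical points. So $\nabla f$ is nowhere an inward normal of $N_0$ or an outward normal of $N_1$.

A partition of unity then gives a vector field on $M\setminus\operatorname{int}(N_0\cup N_1)$ that increases $f$, enters along $\partial N_0$ and leaves along $\partial N_1$. Its flow identifies this set with $H\times[0,1]$. The boundary of
$$(\{f\le t\}\cup N_0)\setminus\operatorname{int}N_1$$
is a Lipschitz graph over $H$, of area at most $A_0+|\partial N_0|+|\partial N_1|$. Smooth these graphs, and collapse $N_0$ and $N_1$ onto the spines at the two ends. This gives a sweepout by $H$, so $W(H,g_\ell)\le A_0$.

In case (a), take $A=A_0$ and $\ell$ large. The least mass is then $A_0\ge W(H,g_\ell)$, and Theorem 1.3 gives equality. In case (b), take $A=CA_0$ and $\ell$ large. Every connected minimal surface of area at most $C\,W(H,g_\ell)$ is then two-sided of genus less than $\gamma$, so it is not a representative. ∎
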